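# Instability criteria for standing waves on nonzero backgrounds when the Morse indices agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real standing waves of a defocusing cubic Schrödinger equation with an arbitrary localized inhomogeneity. Such a wave is known to be unstable when the Morse indices $P$ and $Q$ of its two linearized operators differ. We give instability criteria for the remaining case $P=Q$, in which the unstable eigenvalues may be complex. The criteria use only zero-frequency data and require no smallness or genericity assumption. For a focusing layer in a defocusing medium, we deduce that every nondegenerate black soliton is unstable, for all parameter values. In a large parameter range the same holds for waves with any number of zeros in the layer.

## 1 Introduction

A dark soliton is a localized depression in a nonzero ambient density, observed in defocusing optical media and in repulsive Bose–Einstein condensates. In a homogeneous medium its stability is decided by slope conditions of Vakhitov–Kolokolov type [1, 2]. An inhomogeneity can pin the soliton, and it can also destabilize it.

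Jackson, Marangell and Susanto [3] adapted the topological method of Jones [4] to this setting. They found at least $|P-Q|$ positive real eigenvalues. Their criterion gives no information when $P=Q$, which happens for many sign-changing waves. For a focusing layer they computed such waves numerically and found no stable black soliton, but the complex eigenvalues responsible were outside the scope of their method.

The eigenvalue count of Pelinovsky and Kevrekidis [5] locates the obstacle. The missing eigenvalues are either unstable or embedded in the continuous spectrum, which fills the imaginary axis. Embedded eigenvalues of negative energy become unstable under perturbations satisfying a Fermi golden rule [6, 7], but this says nothing about a given wave. Complex instability of black solitons was established in [5] for small potentials. For a delta potential, [8] proves instability in the repulsive case, where the eigenvalue is real.

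Here we control the embedded eigenvalues directly. Theorem 1 gives a criterion for any number of zeros and any inhomogeneity of compact support, in terms of one integral of the profile. Proposition 1 gives a finer criterion for waves with one zero. Theorem 2 applies both to the model of [3]. It turns the sufficient condition of that paper into a necessary and sufficient one for all nondegenerate waves with at most one zero, and for a large class with several zeros.

Two ingredients are borrowed. The counting argument is the Pontryagin space method of [5, 9, 10]. Propagating the sign of an embedded eigenfunction inward from infinity is the method of Collot, Germain and Pacherie [11] for bright ground states. Sign information alone gives no contradiction for a wave with zeros. We add a monotone comparison with the zero-frequency solution and an inequality for sums of decaying modes.

Section 2 describes the model. Section 3 proves the criteria, Section 4 applies them to the focusing layer, and Section 5 summarizes.

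## 2 Mathematical model and standing waves

Consider
$$i\Psi_t+\Psi_{xx}+f(|\Psi|^2,x)\Psi=0,\qquad f(s,x)=-s\quad\text{for }|x|>L .$$
For $|x|<L$, $f$ is real and $C^1$ in $s$, with $f$ and $f_s$ locally bounded. The *layer model* of [3] is the case $f=s-V$ for $|x|<L$, with $V>0$.

Standing waves have the form $\Psi=rU(rx/\sqrt2)e^{-ir^2t}$, with $U$ real and $|U|\to1$ at infinity. From now on $x$ is the rescaled variable and $\ell=rL/\sqrt2$. After rescaling time, the linearized problem is
$$\lambda(p,q)=M(p,q):=(D_-q,\,-D_+p),\qquad D_\pm=\partial_x^2-W_\pm .$$
Here $W_-=-2-2f/r^2$ and $W_+=W_--4U^2f_s$, and $D_-U=0$. Put
$$H_\pm[\psi]=\int|\psi'|^2+W_\pm|\psi|^2 .$$

Let $P$ and $Q$ be the numbers of positive eigenvalues of $D_+$ and $D_-$. Let $N$ be the number of eigenvalues of $M$ with $\operatorname{Re}\lambda>0$, counted with algebraic multiplicity. The wave is *spectrally stable* if $N=0$. As in [3], we call it *nondegenerate* if $D_+$ has no kernel in $L^2$.

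Let $\phi_r$ solve $D_+\phi_r=0$, and be positive and decaying near $+\infty$. Let $\chi_r$ be the solution of $D_-\chi_r=\phi_r$ that decays there. Define $\phi_l,\chi_l$ in the same way at $-\infty$. By Sturm theory, $Q$ is the number of zeros of $U$, and $P$ is the number of zeros of $\phi_l$, or of $\phi_r$.

### 2.1 The outer system

For $x>\ell$ let $w=U/U(+\infty)$. Then $w>-1$, $w'=1-w^2$, $W_-=2w^2-2$ and $W_+=6w^2-2$. Put $T_r=w(\ell)$, and define $T_l$ by reflection. Direct substitution gives
$$\phi_r'=-2w\phi_r,\qquad \chi_r=\frac{\phi_r}{2(1+w)},\qquad \chi_r'=w\chi_r'-w'\chi_r=-\frac{\phi_r}{2}.\tag{1}$$

The classical squared eigenfunctions (see [12]) take a simple form. For $q=(\kappa+2w)e^{-\kappa x}$ one finds $D_-q=-\kappa q'$ and $D_+q'=-\kappa(\kappa^2-4)q$. Hence
$$D_+D_-(2w-\partial)=(2w-\partial)(\partial^4-4\partial^2).\tag{2}$$
For $\omega>0$, the equation $\kappa^2(\kappa^2-4)=\omega^2$ has two imaginary roots and two real roots $\pm\kappa(\omega)$, with $\kappa(\omega)>2$.

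Our criteria involve the number
$$J=\frac1{T_l}+\frac1{T_r}+\mathrm{f.p.}\!\int_{-\ell}^{\ell}\frac{dx}{U^2}=2+2\ell+\mathrm{f.p.}\!\int_{\mathbb R}\Big(\frac1{U^2}-1\Big)dx.\tag{3}$$
The finite part is the increment of $g/U$, where $D_-g=0$ and $Ug'-U'g=1$, so that $(g/U)'=U^{-2}$. The second expression also defines $J$ when $T_l$ or $T_r$ vanishes.

### 2.2 The inner system

In the layer model, put $\nu=2V/r^2>0$ and $\mu=2-\nu$. For $|x|<\ell$ we have $W_-=-\mu-2U^2$, $W_+=W_--4U^2$, and
$$U'^2+\mu U^2+U^4=E=1-\nu T^2+2T^4\qquad(T=T_l\text{ or }T_r).$$
Consequently either $T_l^2=T_r^2$, or
$$T_l^2+T_r^2=\nu/2,\qquad E=1-2T_l^2T_r^2 .\tag{4}$$
Since $(U'/U)'=-U^2-E/U^2$,
$$EJ=-\int_{-\ell}^{\ell}U^2+\sum_{T=T_l,T_r}T(1-\nu+2T^2).\tag{5}$$
This includes the case $T=0$, where $E=1$ and the singular terms cancel.

If $m$ is the maximum of $|U|$ on the inner orbit, then
$$U'^2=(m^2-U^2)(U^2+m^2+\mu),\qquad E=m^2(m^2+\mu).\tag{6}$$
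For $E>0$ write $U=m\sin\theta$. Then $0<\theta'\le\alpha:=\sqrt{2m^2+\mu}$. On a *rising stretch*, from a zero $x_0$ to the next maximum, it follows that
$$\int U^2\ge\frac{\pi m^2}{4\alpha},\qquad \int U^4\ge\frac{3\pi m^4}{16\alpha},\qquad \int\!\!\int_{x_0}^xU^4\ge\Big(\frac{3\pi^2}{64}-\frac14\Big)\frac{m^4}{\alpha^2}.\tag{7}$$

Suppose that $T=T_r>1$ and that the last zero $x_0$ lies in $[-\ell,\ell]$. Then $|U|$ rises to $m$ and falls back to $T$. On the *falling stretch*, $|U'|$ grows from $0$ to $T^2-1$ and $|U''|\le2|U|(1+U^2)$. Therefore
$$\int U^2\ge\frac{(T^2-1)m}{2(1+m^2)},\qquad \int U^4\ge\frac{(T^2-1)T^3}{2(1+T^2)}.\tag{8}$$
Also, since $\mu<2$,
$$m^2/\alpha\ge b:=T^2/\sqrt{2+2T^2}.$$

**Lemma 1.** *In this situation:*

*(a) if $E\le1$, then $\int U^2\ge T-1$ on the falling stretch;*

*(b) if $T\ge5/4$, then $H_+[\psi]<0$ for some $\psi$ supported in $[x_0,\infty)$.*

*Proof.* (a) Integrate $-(U'/U)'\le(1+T^{-4})U^2$ to get $\int U^2\ge T^3(T^2-1)/(T^4+1)\ge T-1$.

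(b) Let $\psi=U$ on $[x_0,\ell]$, continued by a multiple of $\phi_r$. Then
$$H_+[\psi]=T(1+T^2)-4\int_{x_0}^\ell U^4.$$
With $\sigma=T^2/(1+T^2)\ge25/41$, (7) and (8) give
$$\frac{4\int U^4}{T(1+T^2)}\ge\frac{3\pi}{4\sqrt2}\sigma^{3/2}+2\sigma(2\sigma-1)>0.79+0.26>1.\qquad\square$$

## 3 Instability of standing waves

In this section $f$ is arbitrary for $|x|<L$, and $U$ is nondegenerate.

### 3.1 Counting eigenvalues

Let $\mathcal E$ be the span of the root vectors of $M$ for eigenvalues in $i(0,\infty)$.

**Lemma 2.** *There is an $M$-invariant subspace $\mathcal N\subset\mathcal E$ of dimension $d\le\min(P,Q)$ such that*
$$P+Q-2d\le N\le P+Q .$$
*On $\mathcal N$, the map $(p,q)\mapsto q$ is injective and $H_-[q]\le0$.*

*Proof.* Let $\mathcal X=\{q:q'\in L^2\}$, with squared norm $\|q'\|^2+|q(0)|^2$. The form $H_-$ is a compact perturbation of this squared norm, and its kernel is $\mathbb CU$. Test functions are dense in $\mathcal X$, so $H_-$ has $Q$ negative squares. Thus $\Pi=H^1\times(\mathcal X/\mathbb CU)$, with the form $H_+[p]+H_-[q]$, is a Pontryagin space with $P+Q$ negative squares.

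On the domain $\{D_+p\in H^1,\ D_-q\in H^1\}$, $M$ is skew-symmetric for this form. To solve $(M-\lambda)(p,q)=(F,G)\in\Pi$, put $q=q_1-G/\lambda$. The equation becomes
$$(M-\lambda)(p,q_1)=(F+D_-G/\lambda,\,0)\in H^{-1}\times H^{-1}.$$
It has a solution in $H^1\times H^1$ for large real $|\lambda|$, because $W_\pm$ are bounded. So $iM$ is self-adjoint in $\Pi$.

Zero is not an eigenvalue in $\Pi$, by nondegeneracy. Root vectors for $\lambda\ne0$ lie in the range of $M$, hence in $H^1\times H^1$. As $U\notin H^1$, they are exactly the usual root vectors in $L^2$.

Pontryagin's theorem [13] states that a self-adjoint operator in a space with $n$ negative squares has a nonpositive invariant subspace of dimension $n$, on which its spectrum lies in the closed upper half-plane. We obtain such a subspace for $M$, of dimension $P+Q$, with spectrum in $\operatorname{Re}\lambda\ge0$. Consider its parts with spectrum in $i(0,\infty)$ and in $-i(0,\infty)$. Let $\mathcal N$ be the larger one, conjugated if necessary. Then $N\ge P+Q-2d$. The unstable root vectors span a neutral subspace, so $N\le P+Q$.

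The map $(p,q)\mapsto(p,-q)$ anticommutes with $M$. It therefore sends $\mathcal E$ to a subspace that is orthogonal to $\mathcal E$ and meets it trivially. Hence $H_+[p]=H_-[q]$ on $\mathcal E$, and both projections are injective there. The remaining claims follow. $\square$

In particular, $N\ge|P-Q|$, and $N=0$ when $P=Q=0$.

### 3.2 An instability criterion

The main general result is the following.

**Theorem 1.** *Let $U$ be a nondegenerate standing wave with $Q\ge1$ zeros.*

*(a) If all zeros lie in $[-\ell,\ell]$ and $J<-2(Q-1)$, then*
$$N\ge P+Q-2\min(P,Q-1).$$
*In particular, $N\ge2$ when $P=Q$.*

*(b) If $P=Q=1$ and $J<\frac1{1+T_l}+\frac1{1+T_r}$, then $N=2$.*

The inequalities are strict, so we may enlarge $\ell$ slightly and assume $T_l,T_r\ne0$. Part (a) rests on the fact that a short sum of decaying modes cannot imitate the background.

**Lemma 3.** *Let $T=T_r>0$ and $\kappa_1,\dots,\kappa_d>2$. If $\prod_j(\partial+\kappa_j)e=0$ and $q=2we-e'$, then*
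$$|q(\ell)|^2\le T^2\Big(\frac1T+d-1\Big)\int_\ell^\infty\Big|q'-\frac{w'}wq\Big|^2 .$$

*Proof.* Put $y=-e'$, $z=y'+2y$ and $\hat z(s)=\int_\ell^\infty ze^{-s(x-\ell)}dx$. Then
$$\hat z(-2)=-y(\ell),\qquad q(\ell)=(1+T)y(\ell)+T\hat z(0).$$
The function $h=(1+w)^2/w$ satisfies $h'=4h-h^2$, and $q'-w'q/w=z-hy$. Thus $|z-hy|^2=|z|^2-(h|y|^2)'$, and
$$\int_\ell^\infty\Big|q'-\frac{w'}wq\Big|^2=\|z\|^2+\frac{(1+T)^2}T|y(\ell)|^2.\tag{9}$$

The space containing $z$ has the Malmquist–Takenaka orthonormal basis [14], whose Laplace transforms are
$$\frac{\sqrt{2\kappa_j}}{\kappa_j+s}\prod_{i<j}\frac{\kappa_i-s}{\kappa_i+s}.$$
By telescoping, its reproducing kernel is
$$k(s,s')=\frac{1-B(s)B(s')}{s+s'},\qquad B(s)=\prod_j\frac{\kappa_j-s}{\kappa_j+s}.$$
Write $2/\kappa_j=\tanh\theta_j$ and $c=2/(B(-2)+1)\in(0,1)$. The functional $z\mapsto\hat z(0)-c\hat z(-2)$ has squared norm
$$k(0,0)-2ck(0,-2)+c^2k(-2,-2)=\sum_j\tanh\theta_j-\tanh\sum_j\theta_j\le d-1 .$$
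Hence $|q(\ell)|/T\le(1+1/T)|y(\ell)|+\sqrt{d-1}\,\|z\|$. Now apply the Cauchy–Schwarz inequality and (9). $\square$

*Proof of Theorem 1(a).* Let $i\omega_1,\dots,i\omega_d$ be the eigenvalues of $M$ on $\mathcal N$, with multiplicity. For $(p,q)\in\mathcal N$ we have $\prod_j(D_+D_--\omega_j^2)q=0$. Since $q\in L^2$, (2) shows that on $x>\ell$ the function $q$ has the form in Lemma 3, with $\kappa_j=\kappa(\omega_j)$. Moreover,
$$\int_\ell^\infty|q'|^2+W_-|q|^2=-\frac{1-T_r^2}{T_r}|q(\ell)|^2+\int_\ell^\infty\Big|q'-\frac{w'}wq\Big|^2 .$$
At each end put
$$c=\frac1T+Q-1,\qquad \beta=-\frac{1-T^2}T+\frac1{T^2c}.$$
Since $d\le Q$, Lemma 3 gives
$$0\ge H_-[q]\ge R[q]:=\int_{-\ell}^\ell\big(|q'|^2+W_-|q|^2\big)+\beta_l|q(-\ell)|^2+\beta_r|q(\ell)|^2 .$$
If $q$ vanishes on $[-\ell,\ell]$, then $H_-[q]\le0$ forces $q=0$. So the Robin form $R$ has at least $d$ nonpositive eigenvalues.

Let $D_-g=0$ and $Ug'-U'g=1$, with $g/U=c_l$ at $-\ell$. Then $g'/g=\beta_l$ there. By (3) and the hypothesis, at $x=\ell$ we have
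$$g/U=J+Q-1-1/T_r<-c_r,$$
and therefore $g'/g>-\beta_r$. The ratio $g/U$ increases on each nodal interval of $U$. It is positive on the first, negative on the last, and has one zero on each of the others. Thus $g$ has exactly $Q-1$ zeros.

By Sturm's theorem, $R$ has exactly $Q-1$ nonpositive eigenvalues. So $d\le Q-1$, and Lemma 2 finishes the proof. $\square$

### 3.3 Waves with one zero

Suppose $i\omega$ is an eigenvalue, with $\omega>0$. Replacing $q$ by $iq$, we obtain a real decaying solution of
$$D_+p=\omega q,\qquad D_-q=\omega p.\tag{10}$$
By Section 2.1, near each end $p$ and $q$ have the same sign and decay like $e^{-\kappa(\omega)|x|}$. This is faster than the decay of $\phi$ and $\chi$.

**Lemma 4.** *Let $x_l\le x_*$. Suppose that $\phi_l>0$ on $(-\infty,x_*]$, and that $\chi_l$ and $U\chi_l'-U'\chi_l$ do not vanish on $(-\infty,x_l]$. Let $g>0$ solve $D_-g=0$ on $[x_l,x_*]$, with $g'/g\le\chi_l'/\chi_l$ at $x_l$. Then $pq>0$ on $(-\infty,x_*]$, and $q'/q>g'/g$ at $x_*$. The mirror statement holds on the right.*

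*Proof.* Drop the subscript $l$ on $\phi$ and $\chi$. Choose signs so that $p,q>0$ near $-\infty$ and $a:=U\chi'-U'\chi>0$ on $(-\infty,x_l]$. Put
$$\rho=\omega p/\phi,\qquad A=Uq'-U'q,\qquad \eta=q'\chi-q\chi'.$$
Then $a'=U\phi$, and
$$(\phi^2\rho')'=\omega^2q\phi,\qquad(\rho a-A)'=\rho'a,\qquad\Big(\frac\eta a\Big)'=\frac{\phi\chi}{a^2}(\rho a-A).$$
The quantities $\phi^2\rho'$, $\rho a-A$ and $\eta/a$ all tend to zero at $-\infty$. As long as $q>0$ and $x\le x_l$, the three identities give in turn $\rho'>0$, $\rho a>A$ and $\eta>0$. So $p/\phi$ and $q/\chi$ increase, and neither can vanish. In particular, $q'/q>g'/g$ at $x_l$.

On $[x_l,x_*]$, the first identity and $(q'g-qg')'=\omega pg$ show in the same way that $p/\phi$ and $q/g$ increase. $\square$

**Proposition 1.** *Let $P\le1$. Suppose that there are points $x_l\le x_r$ such that:*

*(i) $\phi_l$, $\chi_l$ and $U\chi_l'-U'\chi_l$ do not vanish on $(-\infty,x_l]$, and the corresponding right-hand functions do not vanish on $[x_r,\infty)$;*

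*(ii) some solution of $D_-g=0$ is positive on $[x_l,x_r]$, with $g'/g\le\chi_l'/\chi_l$ at $x_l$ and $g'/g\ge\chi_r'/\chi_r$ at $x_r$.*

*Then $M$ has no nonzero imaginary eigenvalue, and $N=P+Q$.*

*Proof.* If $P=1$, the zero of $\phi_r$ lies strictly to the left of the zero of $\phi_l$. Otherwise the truncations of $\phi_l$ and $\phi_r$ at their zeros would span a plane on which $H_+=0$. This is impossible for a nondegenerate form with one negative square.

So there is $x_*\in[x_l,x_r]$ with $\phi_l>0$ on $(-\infty,x_*]$ and $\phi_r>0$ on $[x_*,\infty)$. For an eigenfunction, Lemma 4 would give both $q'/q>g'/g$ and $q'/q<g'/g$ at $x_*$. Hence $d=0$ in Lemma 2. $\square$

*Proof of Theorem 1(b).* We may assume $U(\pm\infty)=\pm1$ and $T_r>0$. Take $x_l=-\ell$ and $x_r=\ell$. By (1), condition (i) holds, and the logarithmic derivatives in (ii) are $1+T_l$ and $-(1+T_r)$.

Let $D_-g=0$ and $Ug'-U'g=1$, with $g/U=1/(T_l(1+T_l))$ at $-\ell$. Then $g'/g=1+T_l$ there. At $x=\ell$,
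$$\frac gU=J-\frac1{1+T_l}-\frac1{T_r}<-\frac1{T_r(1+T_r)},$$
which gives $g'/g>-(1+T_r)$. Since $g/U$ increases on each nodal interval, $g<0$ on $[-\ell,\ell]$. So $-g$ satisfies (ii). $\square$

## 4 Excited solutions

We now turn to the layer model.

**Theorem 2.** *Let $U$ be a nondegenerate standing wave of the layer model. Assume either that*

*(a) $U$ has at most one zero, with $L,V,r>0$ arbitrary; or*

*(b) $r^2\le V/2$ and all zeros of $U$ lie in the layer.*

*Then $U$ is spectrally stable if and only if $P=Q=0$. If $P=Q=1$, there are exactly two unstable eigenvalues.*

By Lemma 2, only the case $P=Q\ge1$ needs proof.

### 4.1 Black solitons

*Proof of Theorem 2(a).* Let $P=Q=1$. By sign change and reflection, assume $U(\pm\infty)=\pm1$ and $T_l\le T_r$. Write $T=T_r$, which is positive. We distinguish five cases.

**Case 1: $T_l=T$.** Here $U$ is odd and $E>0$. The zeros of $\phi_l$ and $\phi_r$ are mirror images, so $\phi:=\phi_r>0$ on $[0,\infty)$ by the proof of Proposition 1. Normalize $\phi(\ell)=1$, and put $\chi=\chi_r$. Then
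$$a:=U\chi'-U'\chi=-\int_x^\infty U\phi<0\quad\text{on }[0,\infty),$$
and it follows that $\chi>0$ there. By Proposition 1 with $x_l=x_r=0$, it suffices to prove $\chi'(0)\le0$.

On $[0,\ell]$ define
$$K=U'\chi'+(\mu U+U^3)\chi,\qquad Z=U'\phi-U\phi'.$$
Then $K'=U'\phi-U^2a$ and $K(0)=\sqrt E\,\chi'(0)$. Also $Z'=4U^3\phi$, $Z(0)>0$ and $Z(\ell)=1+T^2$. From (1) and $\mu<2$,
$$a(\ell)=-\frac12,\qquad 2K(\ell)=T^2-1+\frac{(\mu+T^2)T}{1+T}<T+\frac{2T^3-1}{1+T}.$$
Put $G=\int_0^\ell U^2$. Since $2\int_0^\ell U'\phi=T+\int_0^\ell Z$, it is enough to show
$$G+\int_0^\ell Z+2\int_0^\ell U^2(x)\Big(\int_x^\ell U\phi\Big)dx\ \ge\ \frac{2T^3-1}{1+T}.\tag{11}$$

*Suppose $T\le1$.* Then $0\le U\le T$, so $\int_x^\ell U\phi\ge(1+T^2-Z)/(4T^2)$. The left side of (11) is therefore at least $G+G(1+T^2)/(2T^2)\ge2G$.

We have $U'^2\le(1-T^2)^2+4(T^2-U^2)$. The mean of this bound for the probability measure $3U^2dU/T^3$ on $[0,T]$ is $1-\frac25T^2+T^4\le\frac85$. Jensen's inequality gives
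$$G=\int_0^T\frac{U^2\,dU}{U'}\ge\frac{T^3}{3\sqrt{8/5}}>\frac{T^3}4 .$$
So (11) follows from $2-3T^3+T^4=(1-T)(2+2T+2T^2-T^3)\ge0$.

*Suppose $T>1$.* Lemma 1(b), applied at both ends, shows that $T<5/4$, since $P=1$. By (6) and $E>0$,
$$m^2<T^2+(T^2-1)^2/T^2<16/9.$$
Put $\xi=T-1$. The function $b(T)$ is convex on $[1,\sqrt2]$, so $b\ge\frac12+\frac34\xi$. Now (7) and (8) yield
$$G\ge\frac\pi4b+0.24(T^2-1)\ge0.39+1.06\,\xi .$$
Since $Z>0$, the ratio $\phi/U$ decreases, and so $\phi\ge U/T$. By (7), the left side of (11) is at least
$$G+\frac{G^2+0.85\,b^2}T\ge G+0.8(G^2+0.85\,b^2)\ge0.68+2.23\,\xi+1.28\,\xi^2 .$$
The right side of (11) is convex in $T$, hence at most $\frac12+\frac{19}6\xi$ for $0\le\xi\le\frac14$. The difference is at least $0.18-0.94\xi+1.28\xi^2$. This quadratic has negative discriminant, which proves (11).

**Case 2: $0\le T_l<T$.** Here (4) holds and $0<E\le1$. By (5), the condition of Theorem 1(b) reads $\int_{-\ell}^\ell U^2>\Gamma$, where
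$$\Gamma=T_l+T-\frac{1+2T^2T_l}{1+T_l}-\frac{1+2T_l^2T}{1+T}.$$
If $T\le1$, then $\Gamma\le(T_l+T)(1-T_lT)-1\le0$, because $T_l+T\le1+T_lT$.

If $T>1$, then $T_l^2<1/(2T^2)\le1/(1+T)$. Hence
$$\Gamma\le T-1-\frac1{1+T}+\frac{T_l^2}{1+T_l}<T-1 ,$$
and Lemma 1(a) applies.

In the remaining cases $T_l=-\tau$ with $0<\tau<1$. The zero lies outside the layer, $U>0$ inside it, and $U(-\ell)=\tau$. In the layer, $U'$ solves $D_+U'=0$. At $x=-\ell$,
$$\frac{U''}{U'}=\frac{\phi_l'}{\phi_l}+\frac{(\nu-4\tau^2)\tau}{1-\tau^2}.\tag{12}$$
If $\nu\ge4\tau^2$ and $U'$ has two zeros in $[-\ell,\ell]$, Sturm comparison therefore gives $P\ge2$.

**Case 3: $\tau=T$.** The orbit returns to its starting point, so $U'$ has at least two zeros. If $\nu\ge4\tau^2$, then $P\ge2$. If $\nu<4\tau^2$, use (12) at $x=\ell$, where it holds with $\phi_r$ in place of $\phi_l$, to reach the same conclusion. So this case does not occur.

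**Case 4: $\tau<T$.** By (4), $\nu>4\tau^2$, so $U'$ has at most one zero. Thus $U$ rises from $\tau$ to $T$ if $T\le1$, and rises to $m$ and falls to $T$ if $T>1$. The condition of Theorem 1(b) is
$$\int_{-\ell}^\ell\frac{dx}{U^2}<\frac1{\tau(1-\tau)}-\frac1{T(1+T)}.\tag{13}$$

Suppose $T\le2/3$. By (4),
$$U'^2=(1-U^2)^2+2(U^2-\tau^2)(T^2-U^2)\ge(1-U^2)^2.$$
So the integral is at most $1/\tau-1/T+\operatorname{artanh}\frac23<1/\tau-1/T+1$, which gives (13).

Suppose $T>2/3$, and put $S=1-\tau^2$. By (6), $U'^2\ge S^2(m^2-U^2)/(m^2-\tau^2)$ for $U\ge\tau$. The rising part therefore contributes at most
$$\frac{m^2-\tau^2}{m^2\tau S}<\frac1{\tau S}=\frac1{\tau(1-\tau)}-\frac1S .$$
As $T(1+T)>1$, this proves (13) when $T\le1$.

When $T>1$, the same argument bounds the falling part by $(m^2-T^2)/(m^2T(T^2-1))$. By (4) and (6), $(m^2-T^2)(m^2-T^2+2S)=(T^2-1)^2$, so this bound is at most $1/(2S)$. Since also $1/(T(1+T))<1/(2S)$, (13) holds.

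**Case 5: $\tau>T$.** We exclude a solution of (10) directly. Take $x_*\in[-\ell,\ell]$ as in the proof of Proposition 1, and normalize $\phi_l(-\ell)=1$.

The function $U'\phi_l-U\phi_l'$ equals $1+\tau^2$ at $-\ell$ and increases on $[-\ell,x_*]$. Hence $(\phi_l/U)'\le-(1+\tau^2)U^{-2}$ there, and
$$\int_{-\ell}^{x_*}U^{-2}\le\frac1{\tau(1+\tau^2)}<\frac1{\tau(1-\tau)}.$$
So $g=U\big(\frac1{\tau(1-\tau)}-\int_{-\ell}^xU^{-2}\big)$ is positive on $[-\ell,x_*]$, with $g'/g=1+T_l$ at $-\ell$. Apply Lemma 4 with this $g$ on the left and with $g=U$ on the right. We may then take $p,q>0$ on $\mathbb R$. Since $A=Uq'-U'q$ satisfies $A'=\omega Up$ and $A(+\infty)=0$,
$$A(-\ell)<A(\ell)<0 .\tag{14}$$

Put $\epsilon=1$ in the layer and $\epsilon=-1$ outside it. Using $W_+=W_--4\epsilon U^2$ and $W_-'=-4\epsilon UU'$, one checks that
$$I=\omega(p^2+q^2)-2p'q'+2W_-pq-4\epsilon A^2/\omega$$
is constant in each of the three regions. It vanishes outside the layer. Its value inside therefore equals $2(\nu-4U^2)pq-8A^2/\omega$ at both $x=-\ell$ and $x=\ell$.

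By (4), $\nu-4U^2$ is negative at $-\ell$ and positive at $\ell$. This forces $A(-\ell)^2<A(\ell)^2$, contradicting (14). So $d=0$ and $N=2$. $\square$

**Remark 1.** Nondegeneracy cannot be dropped. Let $\nu<2\sqrt2$, and choose $\ell$ so that there is a monotone odd wave with $T^2=\nu/4$. This is where the family (4) meets the symmetric one. Then $D_+U'=0$, $P=0$ and $Q=1$, yet the wave is spectrally stable.

To see this, take $\chi\in\mathcal X$ with $D_-\chi=U'$. Its Wronskian with $U$ is $(U^2-1)/2$, so
$$4H_-[\chi]=\int(U^2-1)+J-2-2\ell<0,$$
because (5) gives $J<2$. An unstable eigenfunction would satisfy $H_-[q]=-H_+[p]\le0$ and $\int qU'=0$. Then $q$ and $\chi$ would span a nonpositive plane in $\mathcal X/\mathbb CU$, contradicting $Q=1$.

### 4.2 Waves with several zeros

*Proof of Theorem 2(b).* Now $\nu\ge4$, $E>0$ and $T_l,T_r\ge0$. From $1-4T^2+2T^4\ge E>0$, each end satisfies $T^2<1-1/\sqrt2$ or $T^2>1+1/\sqrt2$.

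Suppose first that $T_l=T_r$ with the second alternative, so that $T>5/4$. Lemma 1(b) gives a negative direction for $H_+$ on each unbounded nodal interval. The restriction of $U$ gives one on each of the $Q-1$ bounded nodal intervals, where $H_+=-4\int U^4$. Hence $P\ge Q+1$, and the wave is unstable.

In all other cases $E\le1$. Since $\alpha^2\le2m^2-2\le m^4/2$, (7) shows that each rising stretch has $\int U^2\ge\pi\sqrt2/4>1$. The bounded nodal intervals therefore contribute more than $2E$ each to $\int_{-\ell}^\ell U^2$.

If $T_l=T_r$, the sum in (5) is nonpositive. If instead $T_l<T_r$, then $T_r>1$ by (4), and the sum equals $(T_l+T_r)(1-2T_lT_r)\le T_r$. By Lemma 1(a), the last nodal interval contributes more than $1+(T_r-1)$ to the integral.

In both cases (5) gives $J<-2(Q-1)$, and Theorem 1(a) applies. $\square$

**Remark 2.** For every $Q\ge1$, this covers waves that the criterion of [3] misses. Take $\nu\ge4$, a small $T_l>0$, and $T_r$ as in (4). Choose $\ell$ so that $U$ has $Q$ zeros. The test functions above give $P\ge Q$.

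On the other hand, $U'$ has $Q$ zeros in the layer. The Robin constants $2T$ defined by $\phi_l,\phi_r$ exceed those defined by $U'$ by $(\nu-4T^2)T/(1-T^2)$, which is positive at both ends. So the wave is nondegenerate and $P=Q$.

## 5 Summary

We have obtained instability criteria for standing waves on nonzero backgrounds that remain effective when $P=Q$. They apply to any compactly supported inhomogeneity and are checked at zero frequency, although the eigenvalues they detect need not be real.

For the focusing layer, they prove the instability of black solitons observed numerically in [3], and extend it to all parameters. A nondegenerate wave with at most one zero is spectrally stable exactly when $P=Q=0$. The same holds for any number of zeros in the layer when $r^2\le V/2$, essentially the range of the existence theorem in [3].

All results concern spectral stability, and they do not decide whether the eigenvalues found are real or complex. The classification of waves with $P=Q\ge2$ remains incomplete when $r^2>V/2$ or when a zero lies outside the layer.
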